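\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The transverse Markov Theorem via a helical axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Give $\R^3$ the contact form $\alpha=\rho^2d\theta+dz$. The transverse Markov
Theorem of Wrinkle and of Orevkov and Shevchishin says that transversely
isotopic closed braids differ by braid isotopies and positive stabilizations and
destabilizations. We give a short proof. We first arrange that, throughout the
isotopy, $z$ increases along the link inside a fixed cylinder and $\theta$
increases outside it. We then replace the braid axis by a tight helix on that
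cylinder. A single explicit map, checked by a quadratic inequality, braids the
entire isotopy at once.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:intro}

We use cylindrical coordinates $(\rho,\theta,z)$ on $\R^3=\C\times\R$, put
$w=\rho e^{i\theta}$, and take the $z$-axis $\bA$ as braid axis. The standard
contact form is $\alpha=\rho^2d\theta+dz$, where
$\rho^2d\theta=\operatorname{Im}(\bar w\,dw)$ is smooth and vanishes along $\bA$.
A smooth oriented link is \emph{transverse} if $\rho^2\theta'+z'>0$ along it. It
is a \emph{transverse closed braid} if, in addition, it misses $\bA$ and
$\theta'>0$. Our subject is the following theorem of Wrinkle \cite{Wr} and of
Orevkov and Shevchishin \cite{OS}. We prove it for links with any number of
components.

\medskip\noindent
\textbf{Transverse Markov Theorem (TMT): Two transverse closed braids that are
isotopic through transverse links are joined by a transverse isotopy made up of
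finitely many transverse braid isotopies, positive stabilizations and positive
destabilizations.}
\medskip

The starting point is that at each point of a transverse link at least one of
$z'$ and $\theta'$ is positive. The proof has two parts. In the first we use
radial motion to put all points with $\theta'\le0$ inside a cylinder and all
points with $z'\le0$ outside it. Only one kind of crossing prevents this.
Transversality makes such crossings nondegenerate at every moment of the isotopy,
so they are easily dealt with. In the second part we stop modifying the link and
change the axis to a helix of small pitch on the cylinder. The picture is that of
a solenoid, whose field follows $dz$ inside and $d\theta$ outside. We write down
an angle function around the helix which increases along every link of the
isotopy. The moments when the link crosses the helix are the positive Markov
moves.

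Section \ref{section:background} fixes the terminology and describes what
happens when a rising strand crosses the axis. Sections \ref{section:I} and
\ref{section:II} contain the two parts of the argument, and Section
\ref{section:main} assembles them. Beyond calculus, we use only Sard's theorem
and the correspondence between closed braids and conjugacy classes in the braid
groups.

\medskip\noindent
\textbf{Remark:} Wrinkle's proof \cite{Wr} adapts \cite{BM02}. It uses braid
foliations, arc-presentations, the composite braid theorem and the
classification of transverse unknots. Ng and Thurston \cite{NT} derive the TMT
from the grid diagram description of transverse links, which rests on
\cite{EFM} and \cite{OST}, together with \cite{KN}. Pavelescu \cite{Pa} extends
the TMT to all open books by reducing to the case of $\R^3$.

The simplest earlier proof that we know, and the closest to ours, is that of
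\cite{OS}, a one-parameter version of Bennequin's braiding procedure \cite{Be}.
It puts the isotopy in a normal form near the axis, makes the
$(\theta,z)$-projection generic, and removes certain tangencies and triple points
of that projection. It then cuts up the zones where $\theta'\le0$ and carries
them across the axis in turn, repeating the preparation for each zone. Here the
projection need not be generic, tangencies and triple points play no role, and
crossings between two rising strands are ignored. One formula replaces the
elimination of the zones.

Several ideas are borrowed. Wrinkling a strand at a crossing, and the slope
comparison in Lemma \ref{lemma:wrinkle}, come from \cite{Be} and
\cite[Lemmas 4 and 5]{OS}. Lemmas \ref{lemma:axis} and \ref{lemma:realize} are
versions of familiar facts; compare \cite[Definition 1 and Lemma 1]{OS}. The idea
of braiding a link by moving the axis is Morton's \cite{Mo}. What we believe to
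be new is the reduction to isotopies separated by a cylinder, and the helical
map of Section \ref{section:II}.

\section{Background on closed braids.}
\label{section:background}

Let $S$ be a finite disjoint union of oriented circles, with local coordinate
$s$. A prime always means $\partial/\partial s$. An \emph{isotopy} is a family
$K_t\colon S\to\R^3$ of embeddings, $t\in[0,1]$, and we regard its coordinates
$w,\rho,\theta,z$ as functions of $(s,t)$. Isotopies are smooth unless we call
them continuous. A \emph{ray} is a horizontal half-line starting on $\bA$.

A \emph{closed braid} is a link in $\R^3\setminus\bA$ along which $\theta$
strictly increases, and a \emph{braid isotopy} is an isotopy through closed
braids. For these two notions we require only continuity. A closed $n$-braid is
a loop of $n$-point subsets of an open half-plane, so braid isotopy classes
correspond to conjugacy classes in the braid group $B_n$ (see \cite[Chapters 1
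and 2]{KT}). By smoothing loops and homotopies, each class has a smooth
representative with $\theta'>0$, and any two of these are isotopic through such
representatives.

A \emph{positive stabilization} replaces the closure of $\gamma\in B_n$ by that
of $\gamma\sigma_n\in B_{n+1}$, and its inverse is a \emph{positive
destabilization}. We write $X\equiv Y$ if the closed braids $X$ and $Y$ are
related by finitely many of these moves and braid isotopies. Two geometric
descriptions will be useful.

\medskip\noindent
\textbf{Radial changes:} Suppose that two closed braids have the same functions
$\theta$ and $z$, and that points on a common ray occur in the same order in
both. Then linear interpolation of $\rho$ is a braid isotopy between them.

\medskip\noindent
\textbf{Adding a turn:} Suppose that a closed braid meets a cylinder
$\{\rho\le\delta\}$ in a single arc, along which $z$ strictly increases and
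$\theta$ increases by less than $2\pi$. Call this an \emph{innermost rising
arc}. Keeping $z$ and the endpoints, replace it by a braided arc in the same
cylinder along which $\theta$ increases by $2\pi$ more. All such replacements
are braid isotopic, by linear interpolation of $\rho$ and $\theta$. Choose one
that spirals in and then out. Seen from above, it adds an innermost strand and
one crossing. The outgoing branch is on top because $z$ increases, so the
crossing is positive. Thus adding a turn is a positive stabilization. Every
positive stabilization arises in this way, after a short piece of the innermost
strand has been drawn toward the axis and tilted upward.

\begin{lemma}[The axis lemma]
\label{lemma:axis}
Let $L$ be a continuous isotopy for which $L_t(s)\in\bA$ at only finitely many
points $(s,t)$, all with $0<t<1$. Suppose that $z$ is strictly increasing in $s$
near these points, and that $\theta$ is strictly increasing in $s$ near all other
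points. Then $L_0\equiv L_1$.
\end{lemma}

\begin{proof}
It suffices to pass one time $t_0$ at which $L_{t_0}(s_0)\in\bA$ for some $s_0$.
If there are several such $s_0$, the following is done at all of them, in
disjoint cylinders.

Choose an open arc $I^+\ni s_0$ on which $z$ strictly increases for $t$ near
$t_0$. Next choose a cylinder $C=\{\rho\le\eps,\ |z-z(s_0,t_0)|\le\eps\}$ that
misses $L_{t_0}(S\setminus I^+)$. Finally choose a closed arc $I\subset I^+$,
with $s_0$ in its interior, that $L_{t_0}$ maps into the interior of $C$. These
conditions persist on a closed interval $J$ around $t_0$ that contains no other
exceptional time.

For $t\in J$, a \emph{filling} of $L_t$ is obtained by replacing $\rho$ and
$\theta$ on $I$ by continuous functions with $0<\rho\le\eps$ and $\theta$
strictly increasing, keeping $z$ and the endpoints of the arc. A filling is
embedded, since the new arc lies in $C$ and $z$ is injective on $I^+$. So it is a
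closed braid.

The increase $\Delta>0$ of $\theta$ along $I$ is determined modulo $2\pi$ by the
endpoints. Fillings of $L_t$ with equal $\Delta$ are braid isotopic by linear
interpolation. By giving $\rho$ a narrow, deep dip we find one of them with an
innermost rising arc in $I$, so increasing $\Delta$ by $2\pi$ is a positive
stabilization. Hence all fillings of $L_t$ are equivalent under $\equiv$.

Now choose admissible values $\Delta(t)>0$ continuously on $J$, and fill with
$\rho$ and $\theta$ affine in $s$. This is a braid isotopy over $J$. Since $L_t$
is a filling of itself for $t\ne t_0$, the braids before and after $t_0$ are
equivalent.
\end{proof}

The next lemma allows us to disregard transversality while proving that two
braids are equivalent.

\begin{lemma}[The realization lemma]
\label{lemma:realize}
Let $X\equiv Y$ be transverse closed braids. There is a transverse isotopy from
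$X$ to $Y$ which consists of transverse closed braids except at finitely many
times. At each of these, one point crosses $\bA$ and the braid undergoes a
positive stabilization or destabilization.
\end{lemma}

\begin{proof}
We first add a turn by an isotopy. Take a smooth braid with $\theta'>0$ and an
innermost rising arc on which $z'>0$, and let $s=0$ be interior to this arc.
Decrease $\rho$ on the arc until $\rho=s^2$ near $0$, with $\rho>0$ elsewhere. Let
$\beta\ge0$ be a bump function, equal to $1$ near $0$ and supported in the
interval where $\rho=s^2$. Continue by replacing $w=s^2e^{i\theta}$ with
\[
(s-iu\beta(s))^2\,e^{i\theta},\qquad 0\le u\le u_0 .
\]
For $u>0$ the argument of the first factor increases by $2\pi$ in total. Its
derivative $2u(\beta-s\beta')/(s^2+u^2\beta^2)$ is positive on a fixed
neighborhood of $0$ and is $O(u)$ elsewhere. So for small $u_0$ the links with
$u>0$ are closed braids with one turn added.

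Joining such isotopies, their reverses and smooth braid isotopies, we get an
isotopy from $X$ to $Y$ with $\rho^2\theta'>0$ except at finitely many points,
where $\rho=0$ and $z'>0$. In particular $\rho^2\theta'$ has a positive lower
bound on the compact set $\{z'\le0\}$. The dilation $w\mapsto Rw$ multiplies
$\rho^2\theta'$ by $R^2$, so for large $R$ it makes the whole isotopy
transverse. The dilations by factors from $1$ to $R$ are transverse braid
isotopies of $X$ and of $Y$.
\end{proof}

\section{Part One of the TMT: separation by a cylinder.}
\label{section:I}

\noindent
\textbf{Definition:} An isotopy $K$, transverse or not, is \emph{separated} if
$K_0$ and $K_1$ lie in $\{\rho>\pi/2\}$ and
\[
z'>0\ \text{ wherever }\rho\le\pi/2,\qquad
\theta'>0\ \text{ wherever }\rho\ge\pi/2 .
\]
The radius $\pi/2$ is chosen to suit the formulas of Section \ref{section:II}.
\medskip

Let $K$ be a transverse isotopy between transverse closed braids. In this
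section we turn it into a separated isotopy. Consider the compact sets
\[
D=\{z'\le0\},\qquad E=\{\rho^2\theta'\le0\}
\]
in $S\times[0,1]$. They are disjoint by transversality. The set $E$ contains all
points that are mapped to $\bA$, and it has no points with $t=0$ or $1$.

Call $(a,b,t)$ \emph{blocked} if $(a,t)\in D$, $(b,t)\in E$, and $K_t(a)$ lies
on the closed horizontal segment from $K_t(b)$ to $\bA$. The blocked triples
form a compact set $P(K)\subset S\times S\times(0,1)$. At a blocked triple the two
points have the same $\theta$ and $z$, and, omitting $t$ from the notation,
\begin{equation}
\label{eq:blocked}
0<\rho(a)<\rho(b),\qquad z'(a)\le0<\theta'(a),\qquad \theta'(b)\le0<z'(b).
\end{equation}

\begin{lemma}[The wrinkling lemma]
\label{lemma:wrinkle}
There is a transverse isotopy with the same ends as $K$ and no blocked triples.
\end{lemma}

\begin{proof}
Put $x=\theta-z\pmod{2\pi}$, so that $\alpha=(1+\rho^2)\,dz+\rho^2dx$. We will
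change $z$ while keeping $\rho$ and $x$ fixed.

A \emph{box} is a product $U\times V\times J$, where $U,V\subset S$ are disjoint
open arcs and $J\subset(0,1)$ is an open interval, such that
\[
0<\rho(a)<\rho(b)\quad\text{and}\quad x'(a)>0>x'(b)
\qquad\text{for all }(a,b,t)\in U\times V\times J,
\]
and such that $x$ maps $(U\cup V)\times J$ into an arc of length $\pi$. We treat
$x$ as real-valued there. By \eqref{eq:blocked} every blocked triple lies in a
box. Being a box depends only on $\rho$ and $x$.

A \emph{crossing} in a box is a triple $(a,b,t)$ in it with $x(a)=x(b)$ and
$z(a)=z(b)$. Blocked triples in the box are crossings. For fixed $t$, the arcs
$U$ and $V$ project to graphs over intervals of the $x$-axis in the
$(x,z)$-plane. Dividing $(1+\rho^2)z'+\rho^2x'>0$ by $(1+\rho^2)x'$ gives
\begin{equation}
\label{eq:slopes}
\frac{dz}{dx}(a)>-\frac{\rho(a)^2}{1+\rho(a)^2}
>-\frac{\rho(b)^2}{1+\rho(b)^2}>\frac{dz}{dx}(b).
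\end{equation}
Thus \emph{for any transverse isotopy, a box contains at most one crossing at
each time}, and the two graphs meet transversely there. By the implicit function
theorem, the set $T\subset J$ of times with a crossing is open, and the crossing
$(a(t),b(t),t)$ depends smoothly on $t\in T$.

Cover $P(K)$ by the interiors of compact sets $Q_1,\dots,Q_m$, each contained in
a box. We argue by induction on $m$, the case $m=0$ being trivial. Use the
notation above for a box containing $Q_m$. The times at which the crossing lies
in $Q_m$ form a compact set $T_0\subset T$. Choose a smooth function
$\beta(s,t)\ge0$, compactly supported in $U\times T$, with $\beta>-z'$ at
$(a(t),t)$ for all $t\in T_0$. For $\eps>0$ define
\[
h(s,t)=\eps\,\beta(s,t)\arctan\frac{s-a(t)}{\eps},\qquad
K^\eps=(e^{ih}w,\ z+h),
\]
where $h=0$ outside $U\times T$. This adds $h$ to both $\theta$ and $z$, so it
preserves $\rho$, $x$ and the boxes. It also preserves the ends. For a constant
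$M$ independent of $\eps$,
\begin{equation}
\label{eq:h}
|h|\le M\eps,\qquad h'\ge-M\eps,\qquad\text{and}\qquad
h=0,\ \ h'=\beta\ \text{ at }(a(t),t).
\end{equation}
We check three properties for small $\eps$.

\begin{enumerate}
\item \emph{$K^\eps$ is a transverse isotopy.} The quantity $\rho^2\theta'+z'$
changes by $(1+\rho^2)h'$, so it stays positive. Each $K^\eps_t$ is injective on
$U$ because $x$ is. The points that move do so by $O(\eps)$, and their distance
from $K_t(S\setminus U)$ is bounded below because $\beta$ has compact support.
So $K^\eps_t$ is an embedding.

\item \emph{$P(K^\eps)$ is covered by the interiors of $Q_1,\dots,Q_m$.}
Otherwise there are triples in $P(K^\eps)$ outside this open set which converge
along a sequence $\eps\to0$. By \eqref{eq:h}, at these triples the original
isotopy has $z'(a)\le M\eps$ and $(\rho^2\theta')(b)\le M\eps\rho(b)^2$. Since
$K^\eps\to K$ uniformly, the limit belongs to $P(K)$, a contradiction.

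\item \emph{$P(K^\eps)$ misses $Q_m$.} For $t\notin T$ nothing has changed. For
$t\in T$ the old crossing is still a crossing, since $h$ vanishes at $a(t)$ and
on $V$. By \eqref{eq:slopes}, applied to $K^\eps$, it is the only one in the box.
If it lies in $Q_m$, then $t\in T_0$ and $(z+h)'=z'+\beta>0$ at $a(t)$, so it is
not blocked.
\end{enumerate}

Therefore $P(K^\eps)$ is covered by the interiors of $Q_1,\dots,Q_{m-1}$, and
the induction is complete.
\end{proof}

\begin{proposition}
\label{prop:separate}
If two transverse closed braids are transversely isotopic, then after a braid
isotopy of each they are the ends of a separated isotopy.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:wrinkle} they are joined by a transverse isotopy $K$ without
blocked triples. Put $D^+=D\cup(S\times\{0,1\})$ and choose $\rho_0>0$ with
$\rho>\rho_0$ on $D^+$. We claim that there is a smooth function
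$f(\theta,z,t)\ge\rho_0$ such that
\begin{equation}
\label{eq:f}
\rho<f\ \text{ on }E,\qquad \rho>f\ \text{ on }D^+ .
\end{equation}
(The first condition is automatic at points of $\bA$.) Fix $(\theta,z,t)$, that
is, a ray and a time. Since nothing is blocked, all points of $E$ on this ray are
strictly closer to $\bA$ than all points of $D^+$ on it. By compactness, some
constant $c\ge\rho_0$ satisfies \eqref{eq:f} on this ray. The same constant works
for nearby $(\theta,z,t)$, because the sets $E\cap\{\rho\ge c\}$ and
$D^+\cap\{\rho\le c\}$ are compact and stay away from $\bA$. The conditions on $f$
are convex, so a partition of unity proves the claim.

Let $\chi(\rho)$ be smooth and nondecreasing, with $\chi=0$ near $0$ and
$\chi=1$ for $\rho\ge\pi/2$. Define
\[
\Psi_t(\rho,\theta,z)=
\Bigl(\frac{2\rho}{\pi}\bigl[\rho_0+\chi(\rho)\,(f(\theta,z,t)-\rho_0)\bigr],
\ \theta,\ z\Bigr).
\]
This is a smooth family of diffeomorphisms of $\R^3$, linear near $\bA$ and
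increasing on every ray. It carries the cylinder $\rho=\pi/2$ to the surface
$\rho=f$. The isotopy $\Psi_t^{-1}\circ K_t$ has the same sets $D$ and $E$ as $K$,
so it is separated by \eqref{eq:f}. Its ends differ from those of $K$ by radial
changes.
\end{proof}

\section{Part Two of the TMT: the helical axis.}
\label{section:II}

\subsection{Geometry of the pages around a helix}

For $N>0$ consider the helix
\[
\bH=\{(w,z): w=\tfrac{\pi}{2}e^{iNz}\}.
\]
We construct a map that takes $\bH$ to $\bA$, one horizontal plane at a time. For
a unit complex number $p$ put
\[
F_p(\rho e^{i\theta})=
\begin{cases}
-\bar p\,(p-e^{i\theta}\sin\rho)^2, & \rho\le\pi/2,\\[3pt]
\bigl(|p-e^{i\theta}|^2+\rho-\pi/2\bigr)\,e^{i\theta}, & \rho\ge\pi/2 .
\end{cases}
\]
The two expressions agree at $\rho=\pi/2$, because
\begin{equation}
\label{eq:identity}
-\bar p\,(p-q)^2=|p-q|^2\,q\qquad\text{whenever }|p|=|q|=1 .
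\end{equation}
Now define
\[
\Phi(w,z)=\bigl(F_{e^{iNz}}(w),\ z\bigr).
\]

\begin{lemma}
\label{lemma:phi}
The map $\Phi$ is a continuous bijection of $\R^3$ with $\Phi^{-1}(\bA)=\bH$. On
$\{\rho>\pi/2\}$ it preserves $\theta$ and is increasing on each ray.
\end{lemma}

\begin{proof}
Only bijectivity needs comment. Identify the disk $\rho\le\pi/2$ with the closed
unit disk by $\rho e^{i\theta}\mapsto e^{i\theta}\sin\rho$. The point $p$ is sent
to $0$. Every other point of the unit disk is uniquely of the form $p+u(q-p)$
with $|q|=1$, $q\ne p$ and $0<u\le1$. By \eqref{eq:identity} it is sent to
$u^2|p-q|^2q$. So the chord from $p$ to $q$ goes bijectively onto the segment
from $0$ to $|p-q|^2q$. For every $q$, including $q=p$, the half-line
$\{\rho q:\rho>\pi/2\}$ goes bijectively onto the rest of the ray through $q$.
\end{proof}

Thus $\Theta=\theta\circ\Phi$ is an angle function on $\R^3\setminus\bH$. Each of
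its pages meets a horizontal plane in a chord starting on the helix, followed by
a radial half-line.

\subsection{Braiding a separated isotopy.}

Let $K=(w,z)$ be a separated isotopy. By compactness, $K^c=(cw,z)$ is separated
for all $c$ in a small closed disk $\Omega\subset\C\setminus\{0\}$ centered at
$1$. We will use the parameter $c$ only to apply Sard's theorem.

\begin{lemma}[The helix lemma]
\label{lemma:helix}
If $N$ is large enough, then $\Theta'>0$ along $K^c_t$ at every point off $\bH$,
for all $t\in[0,1]$ and $c\in\Omega$.
\end{lemma}

\begin{proof}
Put $\psi=\theta-Nz$ and $k=\sin(\min(\rho,\pi/2))$. Wherever $ke^{i\psi}\ne1$
we have
\begin{equation}
\label{eq:Theta}
\Theta=\pi+Nz+2\arg(1-ke^{i\psi}).
\end{equation}
This is the definition for $\rho\le\pi/2$, and it follows from
\eqref{eq:identity} for $\rho>\pi/2$, where $\Theta=\theta$. Since $ke^{i\theta}$
is a $C^1$ function of $w$, smooth for $\rho<\pi/2$, the function $\Theta$ is
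$C^1$ on $\R^3\setminus\bH$.

Now let $0<\rho\le\pi/2$. Off $\bH$, put $\ell=|1-ke^{i\psi}|>0$ and
$\lambda=(\cos\rho)/\ell\ge0$. Then
\[
\ell^2=(k-\cos\psi)^2+\sin^2\psi,\qquad 2k(k-\cos\psi)=\ell^2-\cos^2\rho .
\]
Differentiating \eqref{eq:Theta} along any curve gives
\begin{equation}
\label{eq:derivative}
\begin{split}
\Theta'&=Nz'+\frac{2k(k-\cos\psi)\,\psi'-2k'\sin\psi}{\ell^2}\\
&=\theta'-2\,\frac{\sin\psi}{\ell}\,\rho'\lambda+(Nz'-\theta')\,\lambda^2 .
\end{split}
\end{equation}

In what follows the coordinates are those of $K^c_t(s)$, and all bounds are
taken over the compact set $S\times[0,1]\times\Omega$. Choose
$\rho_1\in(0,\pi/2)$ such that $\theta'>0$ wherever $\rho\ge\rho_1$. There are
three regions.

\smallskip
\emph{Where $\rho>\pi/2$}, we have $\Theta'=\theta'>0$.

\smallskip
\emph{Where $\rho_1\le\rho\le\pi/2$}, both $\theta'$ and $z'$ have positive
lower bounds, and $\theta'$ and $\rho'$ are bounded. So for large $N$ we have
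$\theta'(Nz'-\theta')>(\rho')^2$ throughout this region. As $|\sin\psi|\le\ell$,
equation \eqref{eq:derivative} gives
\[
\Theta'\ \ge\ \theta'-2|\rho'|\,\lambda+(Nz'-\theta')\,\lambda^2\ >\ 0,
\]
because this quadratic in $\lambda$ has positive constant term and negative
discriminant.

\smallskip
\emph{Where $\rho\le\rho_1$}, regard $\Theta$ as a function of $w$ and
$\tau=Nz\pmod{2\pi}$. It is a smooth function on a compact set and does not
otherwise depend on $N$. By \eqref{eq:derivative}, and by continuity at $w=0$, we
have $\partial\Theta/\partial\tau=\lambda^2\ge\frac14\cos^2\rho_1$. Hence
\[
\Theta'\ge\tfrac14Nz'\cos^2\rho_1-M|w'|
\]
with $M$ independent of $N$. Since $z'$ has a positive lower bound in this
region, $\Theta'>0$ for large $N$.
\end{proof}

\begin{proposition}[TMT for separated isotopies]
\label{prop:braid}
The ends of a separated isotopy $K$ satisfy $K_0\equiv K_1$.
\end{proposition}

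\begin{proof}
Fix $N$ as in Lemma \ref{lemma:helix}, and consider the map
$g=we^{-iNz}\colon S\times[0,1]\to\C$ formed from the coordinates of $K$. The
point $K^c_t(s)$ lies on $\bH$ exactly when $g(s,t)=\pi/(2c)$. This never happens
for $t=0$ or $1$. By Sard's theorem we can choose $c\in\Omega$ so that $\pi/(2c)$
is a regular value of $g$. Then it happens at only finitely many $(s,t)$.

By Lemma \ref{lemma:phi}, $L_t=\Phi\circ K^c_t$ is a continuous isotopy that
meets $\bA$ at exactly these points. Near them $z'>0$, since $\bH$ lies on the
cylinder $\rho=\pi/2$ and $\Phi$ preserves $z$. Everywhere else the angular
coordinate of $L_t$ is $\Theta$, which strictly increases by Lemma
\ref{lemma:helix}. So $L_0\equiv L_1$ by Lemma \ref{lemma:axis}.

For $j=0,1$ the braid $K^c_j$ lies in $\{\rho>\pi/2\}$, so $L_j$ differs from it
by a radial change. Moving $c$ to $1$ in $\Omega$ is a braid isotopy from $K^c_j$
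to $K_j$.
\end{proof}

\section{Proof of the transverse Markov Theorem.}
\label{section:main}

\begin{theorem}[The transverse Markov Theorem]
For transverse closed braids $X_1$ and $X_2$ about $\bA$ in standard contact
$\R^3$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X_1$ and $X_2$ are isotopic through transverse links.
\item[(b)] Their braid words are related by the braid relations, conjugations,
and finitely many positive stabilizations and destabilizations.
\item[(c)] There is a transverse isotopy from $X_1$ to $X_2$ made up of finitely
many transverse braid isotopies, positive stabilizations and positive
destabilizations.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). By Proposition \ref{prop:separate}, $X_1$ and $X_2$ are braid
isotopic to the ends of a separated isotopy. Proposition \ref{prop:braid} then
gives $X_1\equiv X_2$, which is (b). Lemma \ref{lemma:realize} shows that (b)
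implies (c), and (c) clearly implies (a).
\end{proof}

\end{document}
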